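\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sur}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}

\title{First-order phase transition for the Quermass interaction beyond the liquid-gas regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
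We study Gibbs point processes in $\R^d$ whose energy is $\V+\theta_1\Sur-\theta_2\W$, evaluated on a union of balls with radii at least $R_0$. Here $\V$ is the volume, $\Sur$ the surface area, and $\W$ the Euler-Poincar\'e characteristic ($d=2$) or the integrated mean curvature ($d\ge3$). In the plane we prove a first-order phase transition at low temperature for all $\theta_1>-R_0/2$ and all $\theta_2\ge0$, and we compute the asymptotic critical activity. For large $\theta_2$ the liquid coexists with a phase having the density of close-packed discs. In every dimension we find the range of liquid-gas coexistence, up to a boundary case, and we show for $\theta_2=0$ that the transition persists below $\theta_1=-R_0/d$. The proof uses an entropy inequality in place of cluster expansions.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Gibbs measure, Quermass interaction, phase coexistence, Shearer's inequality, disc packing}

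\section{Introduction}

Gibbs point processes describe interacting particles in the continuum. They are obtained from a Poisson process of activity $z$ by means of a weight $e^{-\beta H}$, where $H$ is the energy and $\beta$ the inverse temperature. In the Quermass model \cite{KLB} each particle carries a ball, and $H$ is a linear combination of Minkowski functionals of the union of the balls. The model is used for random sets and for complex fluids.

A first-order phase transition is the coexistence of two Gibbs measures with different intensities. For particles without spin, proofs are rare. The classical example is the Widom-Rowlinson model \cite{WR,Ruelle}, where $H$ is the volume and a hidden symmetry is available. Long-range interactions of Kac type were treated by Lebowitz, Mazel and Presutti \cite{LMP}, and more recently by He, Jauslin, Lebowitz and Peled \cite{HJLP}.

The closest work is that of Dereudre and Renaud-Chan \cite{DRC1}. They prove a transition at low temperature for $\V+\theta_1\Sur-\theta_2\chi$, at an activity exponentially close to $\beta$. They assume $\theta_1>-R_0/d$ together with $\theta_2=0$ if $d\ge3$, and $0\le\theta_2<\theta_2^*(\theta_1)$ if $d=2$. Their bound $\theta_2^*$ is smaller than $R_0^2/800$. They also ask about the other Minkowski functionals. In \cite{DRC2} they extend the method to saturated interactions with a Peierls condition. Both papers use Pirogov-Sina\"i-Zahradn\'ik theory \cite{Z}, in which the two phases are perturbations of the empty and of the densely occupied configurations.

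In the present paper we remove the upper bound on $\theta_2$ altogether. We also include the mean curvature in dimension $d\ge3$, and we cross the threshold $\theta_1=-R_0/d$. When a single ball has negative energy, the nearly empty phase no longer exists. Its place is taken by a dense system of almost disjoint balls, for which no expansion is known. We therefore avoid describing this phase, and show instead that intermediate intensities are impossible. The idea of a forbidden gap is familiar from reflection positivity \cite{KS}, and the separate treatment of small and large contours goes back to \cite{Z}. Here the partition functions on the two sides of a contour are estimated by gluing and by Shearer's entropy inequality \cite{CGFS}.

Section \ref{s:model} defines the model and Section \ref{s:results} states the results. Section \ref{s:proof} proves the two theorems. Annex A contains the entropy estimate, and Annex B the proof that the liquid-gas range is optimal.

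\section{Quermass interaction model}\label{s:model}

\subsection{State spaces and notations}

Let $d\ge2$ and let $Q$ be a probability measure on $[R_0,R_1]$. Without loss of generality $R_0>0$ is the minimum of its support. A configuration $\omega$ is a locally finite subset of $\R^d\times[R_0,R_1]$. We identify $(x,r)$ with the closed ball $B(x,r)$, and the halo $L=L(\omega)$ is the union of these balls. We write $\omega_\Delta$ for the balls centred in $\Delta$ and $N_\Delta$ for their number. The volume of $A$ is $|A|$, and $[A]_r$ is its closed $r$-neighbourhood. Finally, $\Pi^z_\Delta$ is the Poisson process in $\Delta$ with intensity $z\,dx\,Q(dr)$, and $\nu_z^\Delta=e^{z|\Delta|}\Pi_\Delta^z$.

\subsection{Interaction}

Let $\W$ be the additive extension of the intrinsic volume of order $d-2$. For $d=2$ it is the Euler-Poincar\'e characteristic $\chi$. The energy of a finite configuration is
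\[
H(\omega)=\V(L)+\theta_1\Sur(L)-\theta_2\W(L).
\]
By Sard's theorem, almost every configuration is in general position: at each point, the normals to the spheres through it are linearly independent. We discard the other configurations, so $\partial L$ is a Lipschitz hypersurface.

At a smooth point $y\in\partial L$, let $r(y)$ be the radius of the sphere. An \emph{edge point} is a point of $\partial L$ lying on exactly two spheres. Let $\mathcal E(dy)$ be the $(d-2)$-dimensional Hausdorff measure on the edge points, multiplied by the angle between the two normals and divided by $2\pi$. Steiner's formula for intersections of balls and inclusion-exclusion give
\[
\W(L)=\int_{\partial L}\frac{d-1}{2\pi r(y)}\,\Sur(dy)-\mathcal E(\partial L).
\]
For $d=2$ this is the Gauss-Bonnet formula. Thus $H(\omega)$ is the total mass of
\begin{equation}\label{e:measure}
H(\omega;dy)=\one_L\,dy+\Big(\theta_1-\frac{(d-1)\theta_2}{2\pi r(y)}\Big)\Sur(dy)+\theta_2\,\mathcal E(dy).
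\end{equation}
We call the first two terms the \emph{regular part}. On an open set, this measure depends only on the halo in that set, so we also write $H(A)$ for a halo $A$. For $\theta_2\ge0$ the last term is non-negative and $H$ is stable.

\subsection{Gibbs measures}

For bounded $\Delta$, put $\Delta'=[\Delta]_{2R_1}$ and $H_\Delta(\omega)=H(\omega_{\Delta'})-H(\omega_{\Delta'\setminus\Delta})$. A Gibbs measure is a stationary probability measure $P$ satisfying the DLR equations: for every bounded $\Delta$, the law of $\omega_\Delta$ given $\omega_{\Delta^c}$ is proportional to $e^{-\beta H_\Delta}\Pi^z_\Delta$. We denote the set of Gibbs measures by $\mathcal G(\theta_1,\theta_2,\beta,z)$, and the intensity by $\rho(P)=\E_PN_{[0,1]^d}$.

\section{Results}\label{s:results}

The energy of one ball of radius $R_0$ is
\[
h=|B(0,R_0)|\Big(1+\frac{d\theta_1}{R_0}-\frac{d(d-1)\theta_2}{2\pi R_0^2}\Big).
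\]
In the plane, $h=\pi R_0^2+2\pi R_0\theta_1-\theta_2$.

\begin{theorem}\label{t:main}
Let $\theta_2\ge0$ and assume one of the following:
\begin{itemize}
\item[\rm(I)] $d\ge2$ and $h>0$; we then put $q=0$;
\item[\rm(II)] $d=2$, $\theta_1>-R_0/2$ and $h\le0$; we then put $q=-h/(2\sqrt3R_0^2)$.
\end{itemize}
For all large enough $\beta$ there exist $z_\beta^c>0$ and $P^\pm\in\mathcal G(\theta_1,\theta_2,\beta,z^c_\beta)$ with $\rho(P^+)>\rho(P^-)$. They can be chosen so that, as $\beta\to\infty$ and for every bounded $\Delta$,
\[
\frac{z_\beta^c}{\beta}\to1+q,\qquad\frac{\rho(P^+)}{\beta}\to1+q,\qquad\frac{\rho(P^-)}{\beta}\to0,\qquad P^+(\Delta\subset L)\to1.
\]
If $h>0$, then $P^-(\Delta\cap L=\emptyset)\to1$ and $|z^c_\beta-\beta|=O(e^{-\alpha\beta})$ for some $\alpha>0$. If $h<0$, then $P^-(0\in L)\to\pi/(2\sqrt3)$.
\end{theorem}

In the plane, (I) and (II) together form the whole quadrant $\theta_1>-R_0/2$, $\theta_2\ge0$. The range of \cite{DRC1} is contained in (I). The next theorem shows that the transition does not stop at $\theta_1=-R_0/d$.

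\begin{theorem}\label{t:beyond}
Let $d\ge2$ and $\theta_2=0$. There exist $\eta_0,\beta_c>0$ such that, for all $\beta>\beta_c$ and all $\theta_1\in[-(1+\eta_0)R_0/d,\,-R_0/d]$, two Gibbs measures with different intensities coexist at some activity.
\end{theorem}

Case (I) is the range in which the liquid coexists with a nearly empty gas. It is optimal, up to the boundary case $h=0$.

\begin{proposition}\label{p:sharp}
If $\theta_2<0$ or $h<0$, there are a bounded set $\Delta$ and $c,C>0$ such that $P(N_\Delta=0)\le Ce^{-c\beta}$ for all $\beta>0$, $z\ge1$ and $P\in\mathcal G(\theta_1,\theta_2,\beta,z)$. For $d=3$ the same holds for all $\theta_1,\theta_2$ if a non-zero multiple of $\chi$ is added to $H$.
\end{proposition}

\begin{remark}
For $d=2,3$ the proposition covers all the Minkowski functionals. It excludes a gas phase, but not a transition of another kind. We do not know whether a first-order transition occurs for every $\theta_1\in\R$, or for $\theta_2<0$. We claim neither uniqueness of the critical activity nor crystalline order of $P^-$.
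\end{remark}

\section{Proof}\label{s:proof}

We first outline the argument. Points can be added freely deep inside a halo $A$, in a set $D(A)$. The weight of $A$ is therefore roughly $e^{z|D(A)|-\beta H(A)}$, as in the study of Widom-Rowlinson droplets \cite{HJKP}. Section \ref{ss:geo} bounds this exponent, and Section \ref{ss:apriori} deduces the leading order of the pressure. On a large torus we then choose activities $z_0<z_1$ at which the liquid fills a fraction $\eps$ and $1-\eps$ of the space. In Sections \ref{ss:contours} and \ref{ss:Z} we cut a configuration along its large contours, and complete each side with a sample drawn at $z_0$ or $z_1$. Section \ref{ss:end} shows, by induction on the size of the contours, that $z_1-z_0$ tends to $0$. Section \ref{ss:beyond} gives the changes needed for Theorem \ref{t:beyond}. Until then we assume (I) or (II).

\subsection{Periodic system}

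By scaling we take $R_0=1$; this leaves $z/\beta$ unchanged. We work on $\T=\R^d/n\Z^d$ with $n$ large, and define $H$ there by \eqref{e:measure}. Put
\[
Z(z)=\int e^{-\beta H}d\nu_z^\T,\qquad\mu_z=\frac{e^{-\beta H}\nu_z^\T}{Z(z)},\qquad p(z)=\frac{\ln Z(z)}{n^d},\qquad\av{F}=\frac{\E_{\mu_z}F}{n^d}.
\]
The intensity $\rho(z)=\av{N}=zp'(z)$ is continuous and increasing. \emph{Blocks} are the closed cubes of the unit grid, and \emph{tiles} are the cubes of a finer grid of mesh $1/k$, with $k\in\mathbb N$. The positive constants $c,C$ depend only on $d,Q,\theta_1,\theta_2$, unless a subscript indicates more. We set $\bar z=(1+q)\beta$, and write $o(1)$ for a quantity such that
\[
\lim_{\beta\to\infty}\ \limsup_{n\to\infty}\ \sup_{\bar z/2\le z\le2\bar z}|o(1)|=0
\]
when all other parameters are fixed.

\subsection{Energy and Peierls condition}\label{ss:geo}

Let $A\subset\T$ be a finite union of balls with radii in $[1,R_1]$. Let $\sigma_A$ be the signed distance to $\partial A$, positive in $A$, and equal to $\pm\infty$ if $\partial A=\emptyset$. Put
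\[
D(A)=\{\sigma_A\ge1\},\qquad\Col(A)=A\setminus D(A).
\]
Let $\mathbf n$ be the outer normal, and let $\lambda_A$ be the image of $(1-t)^{d-1}dt\,\Sur(dy)$ on $(0,1)\times\partial A$ under $(t,y)\mapsto y-t\mathbf n(y)$. Its mass is $\Sur(A)/d$. A discretised form of part (a) below appears in \cite{DRC1}.

\begin{lemma}\label{l:geo}
\begin{itemize}
\item[\rm(a)] We have $\sigma_A(y-t\mathbf n(y))=t$, and $\lambda_A$ is dominated by the Lebesgue measure on $\Col(A)$. Hence $\Sur(A)\le d|\Col(A)|$, and both $\Sur$ and the regular part of \eqref{e:measure} have total variation at most $C$ in each block.
\item[\rm(b)] $|[\partial A]_K|\le C_K|\Col(A)|$ for all $K$, and $|\{|\sigma_A-1|\le u\}|\le Cu|[\partial A]_1|$ for $u\le1/2$.
\item[\rm(c)] Add to $A$ a ball whose centre is uniform in a tile. The expected $\mathcal E$-measure of the edges on the new sphere is at most $C_k$.
\end{itemize}
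\end{lemma}

\begin{proof}
(a) The ball of radius $t$ around $y-t\mathbf n(y)$ lies in the interior of $A$, except for the point $y$. So $y$ is its centre's unique nearest boundary point, and the map is injective. Its Jacobian is $(1-t/r(y))^{d-1}\ge(1-t)^{d-1}$.

(b) Every $y\in\partial A$ lies on a unit ball contained in $A$, so $|B(y,1)\cap\Col(A)|\ge c$. Summing over a maximal $2$-separated subset of $\partial A$ gives the first bound. For the second, use $|[\Sigma]_{r'}|\le(r'/r)^d|[\Sigma]_r|$ for $r\le r'$. For finite $\Sigma$ this follows by contracting each Voronoi cell towards its site, and for compact $\Sigma$ by approximation.

(c) The new edges lie in $\partial A\cap(x+\partial B)$, where $x$ is the centre. Apply the coarea formula to $(y,y')\mapsto y-y'$ on $\partial A\times\partial B$, and use the local bound on $\Sur$.
\end{proof}

The next lemma extends Thue's packing theorem. Its proof adapts the Delaunay argument of Chang and Wang \cite{CW}.

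\begin{lemma}\label{l:thue}
If $d=2$, then $2\sqrt3\,(\chi(A)-2)\le|\T\setminus D(A)|$.
\end{lemma}

\begin{proof}
Add disjoint unit discs to $A$ as long as possible. This increases $\chi$ and does not change $|D(A)|$. Every point of $\T$ is now within distance $2$ of $D(A)$. For small $t>0$, take a finite $t$-dense subset of $D(A)$ and a Delaunay triangulation of it. All circumradii are at most $2+t$.

Let $A'$ be the union of the closed simplices contained in $A$. Each component of $A$ contains a vertex, and each component of $\T\setminus A'$ contains a component of $\T\setminus A$. For a compact triangulable $F\subset\T$, the number of components of $F$ minus that of $\T\setminus F$ differs from $\chi(F)$ by at most $1$. Hence $\chi(A')\ge\chi(A)-2$.

On the torus there are twice as many triangles as vertices. If $e(T)$ is the number of sides of $T$ contained in $A$, then
\[
\chi(A')=\sum_T\Big(\frac{1-e(T)}2+\one_{T\subset A}\Big)\le\frac12\#\{T:e(T)=0\}.
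\]
A side of length at most $2$ lies in $A$, so a triangle with $e(T)=0$ has all sides longer than $2$. Its angles are then at least $\pi/6-O(t)$. The largest lies in $[\pi/3,2\pi/3+O(t)]$, and the area is at least $\sqrt3-O(t)$. The open circumdisc contains no vertex, so $T$ meets $D(A)$ only within distance $t$ of the circumcircle. Thus $|T\setminus D(A)|\ge\sqrt3-O(t)$. Sum over these triangles and let $t\to0$.
\end{proof}

Let $0<u\le1/10$. In case (II), a component of a halo is \emph{round} if its diameter is at most $2+u$. Its centres are then within distance $u$ of each other, and it is star-shaped. In case (I) no component is called round. Define
\[
\X=H-|D(L)|+q|\T\setminus D(L)|.
\]
In case (II) we also put $c_0=\min(1,1+2\theta_1)>0$ and $M=\max(3,2\theta_2/c_0)$.

\begin{lemma}\label{l:energy}
\begin{itemize}
\item[\rm(a)] $\X\ge c_u\sum|\Col(A)|-C$, where the sum is over the non-round components $A$ of $L$.
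\item[\rm(b)] Let $A$ be a halo. In case {\rm(II)}, assume that its components with $\chi=1$ have diameter greater than $M$. Then $H(A)-|D(A)|\ge c|\Col(A)|$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (I), \eqref{e:measure} and Lemma \ref{l:geo}(a) give $H(A)-|D(A)|\ge\min(1,h/|B(0,1)|)\,|\Col(A)|$. This proves both claims.

In case (II) we have $|\Col(A)|+\theta_1\Sur(A)\ge c_0|\Col(A)|$. A component has either $\chi\le0$, or $\chi=1$ and is a topological disc. Under the assumption of (b), $\chi(A)\le\Sur(A)/(2M)\le|\Col(A)|/M$, and (b) follows.

For (a), use $\theta_2=\pi(1+2\theta_1)+2\sqrt3q$ to write
\begin{equation}\label{e:split}
\X=q\big(|\T\setminus D(L)|-2\sqrt3\,\chi(L)\big)+\sum_Af(A),
\end{equation}
where $A$ runs over the components and $f(A)=|\Col(A)|+\theta_1\Sur(A)-\pi(1+2\theta_1)\chi(A)$. The first term is at least $-C$ by Lemma \ref{l:thue}. If $\chi(A)\le0$, then $f(A)\ge c_0|\Col(A)|$.

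If $\chi(A)=1$, lift $A$ to the plane. Its convex hull contains two unit discs whose centres are at least $\diam A-2$ apart. Therefore
\[
0\le2(\diam A-2)\le\Sur(A)-2\pi\le2(|\Col(A)|-\pi).
\]
It follows that $f(A)\ge c_0(|\Col(A)|-\pi)\ge0$. If $A$ is not round, this is at least $c_0\frac u{\pi+u}|\Col(A)|$.
\end{proof}

\subsection{Pressure and intensity at low temperature}\label{ss:apriori}

We define the liquid region $L^*$. In case (I) it is $L$. In case (II) it is the union of the components of $L$ of diameter greater than $M$. Put $v(z)=\mu_z(0\in L^*)$.

\begin{proposition}\label{p:apriori}
\begin{itemize}
\item[\rm(a)] $p(z)=\max(q\beta,z-\beta)+o(\beta)$ and $\rho(z)=zv(z)+o(\beta)$.
\item[\rm(b)] For each $K$, with probability $1-o(1)$ the ball $B(0,K)$ is contained in $L^*$ or disjoint from it. In case {\rm(II)}, for each $u$, with probability $1-o(1)$ it meets no component of diameter in $(2+u,M]$.
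\item[\rm(c)] $\E_{\mu_z}\big[(z-N_{[0,1]^d})_+\one_{0\in L^*}\big]=o(\beta)$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the empty configuration, and the configurations occupying every tile of a fixed fine grid. They give
\begin{equation}\label{e:lower}
p(z)\ge\max(0,\,z-\beta-Ce^{-c\beta}).
\end{equation}
In case (II), place one ball of radius in $[1,1+t]$ within distance $t$ of each site of a triangular lattice of spacing $2+5t$ in $[2,n-2]^2$. These balls are disjoint, and each has energy at most $h+Ct$. As $t$ is arbitrary, $p(z)\ge q\beta-o(\beta)$.

Let $\widehat D$ be the union of the tiles containing a centre. Lemma \ref{l:geo}(b) gives $|\widehat D|\le|D(L)|+Cn^d/k$. By independence of the tiles, $\int e^{-z'|\widehat D|}d\nu^\T_{z'}\le2^{(kn)^d}$ for every $z'>0$. Take $z'=(1+t)z$ with $0\le t\le1$, write the integral as an expectation under $\mu_z$, and apply Jensen's inequality. As $k$ is arbitrary,
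\[
p(z)+\beta\av H+\rho(z)\ln(1+t)\le(1+t)z\av{|D(L)|}+o(\beta).
\]
Since $z|D(L)|-\beta H\le\max(q\beta,z-\beta)n^d-\beta\X$, we obtain
\[
\big(p(z)-\max(q\beta,z-\beta)\big)+\beta\av\X+\rho(z)\ln(1+t)\le tz\av{|D(L)|}+o(\beta).
\]
The first two terms are at least $-o(\beta)$. Taking $t=0$, and then $t$ arbitrarily small, gives the estimate of $p$ and
\begin{equation}\label{e:excess}
\av\X=o(1),\qquad\rho(z)\le z\av{|D(L)|}+o(\beta).
\end{equation}
Lemmas \ref{l:energy}(a) and \ref{l:geo}(b) now give (b). A round component $A$ has area at least $\pi$ and satisfies $|D(A)|\le Cu^2$. As $u$ is arbitrary, (b) implies $\av{|D(L)|}=v(z)+o(1)$.

For a fixed cube $\tau$, let $\mathcal C_\tau$ be the event $[\tau]_{R_1}\subset L$. On this event, adding a ball centred in $\tau$ does not change $L$. The Mecke formula \cite{LP} therefore gives
\[
z|\tau|\,\mu_z(\mathcal C_\tau,N_\tau=j)\le(j+1)\,\mu_z(\mathcal C_\tau,N_\tau=j+1).
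\]
Iterating this up to $j=(1-t/2)z|\tau|$, we find for each $t\in(0,1)$ that
\begin{equation}\label{e:mecke}
\mu_z\big(\mathcal C_\tau,\ N_\tau\le(1-t)z|\tau|\big)=o(1).
\end{equation}
With (b), this proves (c). In turn (c) gives $\rho(z)\ge zv(z)-o(\beta)$, which completes (a).
\end{proof}

The function $p$ is convex in $\ln z$. By (a), $\rho(s\bar z)=o(\beta)$ for fixed $s\in(1/2,1)$, and $\rho(s\bar z)=s\bar z+o(\beta)$ for fixed $s\in(1,2)$. Given $0<\eps<1/4$, we can therefore define $z_0<z_1$ by
\[
\rho(z_0)=\eps\bar z,\qquad\rho(z_1)=(1-\eps)\bar z.
\]
They satisfy
\begin{equation}\label{e:z01}
z_0,z_1=\bar z+o(\beta),\qquad v(z_0)=\eps+o(1),\qquad v(z_1)=1-\eps+o(1).
\end{equation}
We write $p_i=p(z_i)$, so that $0\le p_i\le C\beta$.

\subsection{Contours}\label{ss:contours}

From now on $K=4R_1+5$. Let $\Gamma$ be the union of the blocks within distance $K$ of a block that meets $\partial L^*$. Its connected components are the \emph{contours}. For an integer $0\le\ell\le\sqrt n$, let $\Gamma_\ell$ be the union of the contours of diameter greater than $\ell$.

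A contour $\gamma$ of diameter at most $\ell$ lies in a Euclidean ball. The closed hypersurface $\partial L^*\cap\gamma$ bounds, modulo $2$, a compact set $I_\gamma$ in the convex hull of $\gamma$. Projecting along a coordinate axis gives $|I_\gamma|\le\diam(\gamma)|\gamma|$. Any other contour is either inside $I_\gamma$ or disjoint from it, so $I_\gamma\cap\Gamma_\ell=\emptyset$.

We erase the small contours: let $A_\ell$ be the closure of the interior of the symmetric difference of $L^*$ and all these sets $I_\gamma$. Then $\partial A_\ell=\partial L^*\cap\Gamma_\ell$, and $A_\ell$ coincides with $L^*$ near $\Gamma_\ell$. Moreover
\begin{equation}\label{e:erase}
|A_\ell\triangle L^*|\le\sum_{j<\ell}(j+1)|\Gamma_j|.
\end{equation}
The balls of $\omega$ contained in $A_\ell$ cover $A_\ell\cap\Gamma_\ell$. Adding unit balls in the interior shows that $A_\ell$ is a finite union of balls. Put $D_\ell=D(A_\ell)$, and let $N_\ell$ be the number of balls of $\omega$ contained in $A_\ell$.

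In case (II), a component of $A_\ell$ which is a topological disc contains the component of $L^*$ adjacent to its boundary. Its diameter therefore exceeds $M$. In both cases, Lemmas \ref{l:energy}(b) and \ref{l:geo}(b) give the Peierls bound
\begin{equation}\label{e:peierls}
H(A_\ell)-|D_\ell|\ge c|\Gamma_\ell|.
\end{equation}

\subsection{Partition function and boundary condition}\label{ss:Z}

We now fix the mesh so that tiles have diameter at most $u/2$. The next lemma bounds a partition function from below, in a region of any shape, by repairing a sample of $\mu_z$ near the boundary. It is proved in Annex A.

\begin{lemma}\label{l:repair}
Let $z\in\{z_0,z_1\}$, let $\beta$ be large, and let $T\subset G$ be unions of tiles. Let $\omega$ have law $\mu_z$. As measurable functions of $\omega$, choose a set $J$ of tiles of $T$ and a configuration $\xi\subset\omega_G$ containing $\omega_{G\setminus T}$. Let $\zeta$ consist of one independent ball in each tile of $J$, with uniform centre and radius of law $Q$. Then, for all $F\ge0$ and $\lambda>0$,
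\[
\ln\int F\,d\nu_z^G\ge\E\ln F(\xi\cup\zeta)+|G|\big(p(z)+\beta\av H\big)-C_u|T|-\big(\lambda\rho(z)+ze^{-\lambda}\big)|T|.
\]
The last term can be omitted if $\xi=\omega_G$.
\end{lemma}

\begin{proposition}\label{p:key}
There is $c>0$ with the following property. If $u$ and then $\eps$ are small enough, and $\beta$ and then $n$ are large enough, then for all $0\le\ell\le\sqrt n$,
\[
\int W_\ell\,e^{c\beta|\Gamma_\ell|}\,d\nu^\T_1\le2\exp\big(n^de^{-c\beta(\ell+1)}\big),
\]
where $W_\ell=z_0^{N-N_\ell}z_1^{N_\ell}\exp\big(-\beta H-p_0|\T\setminus D_\ell|-p_1|D_\ell|\big)$.
\end{proposition}

\begin{proof}
\emph{Step 1: cutting.} Put two configurations in the same class if the same closed tiles meet $\partial A_\ell$ and the same closed tiles are disjoint from $A_\ell$. The class determines $\Gamma_\ell$; put $g=|\Gamma_\ell|$. The two classes with $g=0$ have $A_\ell=\emptyset$ or $\T$, and the integral of $W_\ell$ over each is at most $1$.

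Fix a class $\mathcal K$ with $g>0$. Let $\sigma$ be the function $\sigma_{A_\ell}$ of one of its members, and let $D=\{\sigma\ge1\}$. For every member we have $|\sigma_{A_\ell}-\sigma|\le u$. By Lemma \ref{l:geo}(b),
\begin{equation}\label{e:shell}
|\{|\sigma-1|\le4u\}|\le Cug.
\end{equation}
For $\omega\in\mathcal K$, let $\omega^1$ be the balls contained in $A_\ell$ and let $\omega^0=\omega\setminus\omega^1$. A ball meeting $\partial A_\ell$ lies in $L^*\cap\Gamma_\ell$, hence in $A_\ell$. So $L(\omega^0)$ is disjoint from $A_\ell$ and lies in $\{\sigma<u\}$. The centres of $\omega^1$ lie in $\{\sigma\ge1-u\}$, and
\begin{equation}\label{e:inside}
\{u\le\sigma\le K-1\}\subset L(\omega^1)\subset\{\sigma\ge-u\}.
\end{equation}
Write $\widetilde H(\omega;dy)=H(\omega;dy)-dy$; this measure vanishes in the interior of the halo. Since $L(\omega^1)$ coincides with $A_\ell$ on $\{\sigma<K-1\}$,
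\[
H(\omega)=H(\omega^0)+H(A_\ell)+\widetilde H(\omega^1;D).
\]
Let $Y$ be the integral of $e^{-\beta H}$ under $\nu^\T_{z_0}$ over the configurations with halo in $\{\sigma<u\}$. Let $X$ be the integral of $e^{-\beta\widetilde H(\cdot\,;D)}$ under $\nu^\T_{z_1}$ over the configurations centred in $\{\sigma\ge1-u\}$ that satisfy \eqref{e:inside}. By \eqref{e:peierls} and \eqref{e:shell},
\begin{equation}\label{e:cut}
\int_{\mathcal K}W_\ell\,d\nu_1^\T\le XY\exp\big(-p_0|\T\setminus D|-(p_1+\beta)|D|-(c-Cu)\beta g\big).
\end{equation}

\emph{Step 2: the liquid side.} Let $G$ be the union of the tiles contained in $\{\sigma<1-u\}$. For $\xi'$ centred in $G$, put
\[
F(\xi')=\one\big[\{|\sigma|\le2u\}\subset L(\xi')\big]\exp\big(-\beta\widetilde H(\xi';\{\sigma<0\})\big).
\]
Let $\omega^1$ be counted in $X$ and let $F(\xi')>0$. The halo of their union covers $\{-2u\le\sigma\le K-1\}$. It equals $L(\xi')$ on $\{\sigma<-u\}$ and $L(\omega^1)$ on $\{\sigma>R_1+1\}$. The energy of the union is thus $n^d+\widetilde H(\omega^1;D)+\widetilde H(\xi';\{\sigma<0\})$, and
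\[
X\int F\,d\nu_{z_1}^G\le e^{(p_1+\beta)n^d}.
\]
Apply Lemma \ref{l:repair} at $z_1$ with $\xi=\omega_G$, taking for $J$ and $T$ the tiles of $G$ that meet $\{\sigma\ge-R_1-1\}$. The halo of $\zeta$ lies in $\Gamma_\ell$ and covers $\{-R_1-1\le\sigma\le2u\}$. Hence $L(\xi\cup\zeta)=L(\omega\cup\zeta)$ on $\{\sigma<0\}$.

Compare $\widetilde H(\xi\cup\zeta;\cdot)$ restricted to $\{\sigma<0\}$ with $\widetilde H(\omega;\cdot)$ restricted to $G$. The two measures agree outside $\Gamma_\ell$. Both vanish on a block of $\Gamma_\ell$ that lies in the interior of $L(\omega)$. A given block fails to do so with probability at most $2\eps$, by Proposition \ref{p:apriori}(b) and \eqref{e:z01}. On such a block the regular parts are bounded, and every edge of the first measure is an edge of the second or lies on a sphere of $\zeta$. Lemma \ref{l:geo}(c) and $\theta_2\ge0$ give
\[
\E\widetilde H(\xi\cup\zeta;\{\sigma<0\})\le|G|(\av H-1)+C_u\eps g.
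\]
So $\ln\int F\,d\nu^G_{z_1}\ge(p_1+\beta)|G|-C_u(\eps\beta+1)g$. With \eqref{e:shell},
\begin{equation}\label{e:X}
\ln X\le(p_1+\beta)|D|+(Cu+C_u\eps)\beta g+C_ug.
\end{equation}

\emph{Step 3: the other side.} Now let $G$ be the union of the tiles contained in $\{\sigma\ge1+2u\}$, and put $F=e^{-\beta H}\one[L\subset\{\sigma\ge u\}]$. Energies of disjoint halos add, so
\[
Y\int F\,d\nu^G_{z_0}\le e^{p_0n^d}.
\]
Let $\omega$ have law $\mu_{z_0}$, and let $\omega^\bullet$ be the balls of its non-round components. Put $K_1=2R_1+2$. We apply Lemma \ref{l:repair} with the following choices:
\begin{itemize}
\item $T$ consists of the tiles of $G$ contained in $\Gamma_\ell$;
\item $\xi$ is the union of $\xi^\circ$, formed by the round components with all their centres in $G$, and of the balls of $\omega^\bullet$ centred in $\{\sigma\ge K_1\}$;
\item $J$ consists of the tiles meeting $L(\omega^\bullet)\cap\{|\sigma-K_1|\le R_1\}$.
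\end{itemize}
Balls of round components have radius at most $1+u/2$, so $L(\xi\cup\zeta)\subset\{\sigma\ge u\}$. Also $L(\zeta)\subset\Gamma_\ell$.

Compare $H(\xi\cup\zeta;\cdot)$ with $\kappa=H(\xi^\circ;\cdot)+H(\omega^\bullet;\cdot\cap G)$. These measures agree outside $\Gamma_\ell$, and on every block at distance more than $R_1+1$ from $L(\omega^\bullet)$. By Proposition \ref{p:apriori}(b) and \eqref{e:z01}, a given block is closer than this with probability at most $2\eps$. On such a block the regular parts are bounded.

Every edge point of $\xi\cup\zeta$ that is not on a sphere of $\zeta$ is counted in $\kappa$. Otherwise it would lie both in a kept ball and in a discarded ball of the same component. That component is not round, so the point would belong to $L(\omega^\bullet)\cap\{|\sigma-K_1|\le R_1\}$. But this set is in the interior of $L(\zeta)$. Lemma \ref{l:geo}(c) now gives
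\[
\E H(\xi\cup\zeta)\le\E\kappa(\T)+C_u\eps g.
\]

Assign the energy of each round component to the barycentre of its centres. These energies are bounded by $C$, and the barycentres have intensity at most $1/\pi$. Outside $\{|\sigma-1|\le4u\}$, a barycentre is in $G$ exactly when its component belongs to $\xi^\circ$. Translation invariance and \eqref{e:shell} give $\E\kappa(\T)\le|G|\av H+Cug$. Taking $\lambda=\ln(1/\eps)$ in Lemma \ref{l:repair}, and using \eqref{e:shell} again, we obtain
\begin{equation}\label{e:Y}
\ln Y\le p_0|\T\setminus D|+(Cu+C_u\sqrt\eps)\beta g+C_ug.
\end{equation}

\emph{Step 4: summation.} Insert \eqref{e:X} and \eqref{e:Y} in \eqref{e:cut}. Choosing $u$, then $\eps$, then $\beta$, we get $\int_{\mathcal K}W_\ell\,d\nu^\T_1\le e^{-c_1\beta g}$ with $c_1>0$. A non-empty $\Gamma_\ell$ corresponds to at most $3^{k^dg}$ classes. For $c\le c_1/2$ and large $\beta$, the integral in the statement is therefore at most
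\[
2\exp\Big(\sum_{\diam\gamma>\ell}e^{-c_1\beta|\gamma|/4}\Big),
\]
where $\gamma$ runs over the connected unions of blocks. At most $n^dC^j$ of them have $j$ blocks, and $\diam\gamma>\ell$ forces $j\ge\max(1,\ell/\sqrt d)$. The claim follows after decreasing $c$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:end}

\emph{The two activities merge.} Put $z=\sqrt{z_0z_1}$ and $t=\frac12\ln(z_1/z_0)$. Under $\mu_z$, let
\[
v=v(z),\qquad m_\ell=\av{|A_\ell\triangle L^*|},\qquad\phi_\ell=\av{|D_\ell|}\le v+m_\ell.
\]
We have $z_0^{N-N_\ell}z_1^{N_\ell}=z^Ne^{t(2N_\ell-N)}$. Proposition \ref{p:key} and Jensen's inequality give
\begin{equation}\label{e:jensen}
p(z)-(1-\phi_\ell)p_0-\phi_\ell p_1+t\av{2N_\ell-N}+c\beta\av{|\Gamma_\ell|}\le e^{-c\beta(\ell+1)}+n^{-d}.
\end{equation}
Since $\rho$ is increasing, $p(z)-p_0\ge t\eps\bar z$ and $p_1-p(z)\le t(1-\eps)\bar z$. The first three terms of \eqref{e:jensen} thus add up to at least $t\bar z(\eps-\phi_\ell)$.

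Consider a block contained in $L^*$ but not in $\Gamma$. Its $R_1$-neighbourhood is either contained in $A_\ell$ or disjoint from it. The number of blocks of the second kind is at most $|A_\ell\triangle L^*|$. Proposition \ref{p:apriori}(b),(c) gives $\av{N_\ell}\ge z(v-m_\ell)-o(\beta)$, uniformly in $\ell$. Also $\av N=zv+o(\beta)$ and $z=\bar z+o(\beta)$. For large $\beta$ and $n$, \eqref{e:jensen} becomes
\begin{equation}\label{e:master}
t\bar z\Big(\frac\eps2-3m_\ell\Big)+c\beta\av{|\Gamma_\ell|}\le e^{-c\beta(\ell+1)}+n^{-d}.
\end{equation}

We claim that $m_\ell\le\eps/12$ for all $\ell\le\sqrt n$. Indeed $m_0=0$. If the claim holds for all $j<\ell$, then \eqref{e:master} bounds each $\av{|\Gamma_j|}$, and \eqref{e:erase} gives
\[
m_\ell\le\sum_{j\ge0}(j+1)e^{-c\beta(j+1)}+n^{1-d}\le\frac\eps{12}
\]
for large $\beta$ and $n$. Now take $\ell=\lfloor\sqrt n\rfloor$ in \eqref{e:master}. We find that $t\to0$ as $n\to\infty$, with $\beta$ fixed. Along a subsequence, $z_0$ and $z_1$ therefore have a common limit $z^c_\beta$.

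\emph{The Gibbs measures.} By \eqref{e:shearer} in Annex A and the bound $H\ge-Cn^d$, the marginals of $\mu_{z_0}$ and $\mu_{z_1}$ in a fixed box have bounded entropy relative to $\Pi^1$. Their densities are uniformly integrable, and so is the number of points in the box. Along a further subsequence, the two measures converge to stationary measures $P^-$ and $P^+$, on bounded local functions and on $N_{[0,1]^d}$.

For a bounded local function $f$, its conditional expectation under the DLR kernel in $\Delta$ is bounded and local. It is also continuous in $z$, because $H_\Delta$ is bounded below once $\omega_{\Delta^c}$ is fixed. By uniform integrability the DLR equations pass to the limit. Thus $P^\pm\in\mathcal G(\theta_1,\theta_2,\beta,z_\beta^c)$, with
\[
\rho(P^-)=\eps\bar z<(1-\eps)\bar z=\rho(P^+).
\]

\emph{Asymptotics.} Every small $\eps$ is allowed once $\beta$ is large, so we may let $\eps$ decrease slowly to $0$ with $\beta$. The four displayed limits of the theorem then follow from \eqref{e:z01} and Proposition \ref{p:apriori}(b). So does the limit of $P^-(\Delta\cap L=\emptyset)$ when $h>0$.

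Let $h<0$ and work at $z_0$. By \eqref{e:split}, \eqref{e:excess} and Lemma \ref{l:thue}, $\av{\chi(L)}=(1-\eps)/(2\sqrt3)+o(1)$. By Lemma \ref{l:energy}(a), the number of non-round components per unit area is $o(1)$. The number of round components per unit area is therefore at least $(1-\eps)/(2\sqrt3)-o(1)$. It is at most $1/(2\sqrt3)+o(1)$, by Lemma \ref{l:thue} applied to their union. Each has area $\pi+O(u)$, and the other components cover a fraction $\eps+o(1)$. These estimates hold for every $u$, so $P^-(0\in L)\to\pi/(2\sqrt3)$.

Finally let $h>0$, and take $\ell=0$, so that $A_0=L$. In a class $\mathcal K$, all centres lie in $\{\sigma\ge1-u\}$. For $z\le2\beta$ and small $u$, \eqref{e:peierls} and \eqref{e:shell} give $\int_{\mathcal K}e^{-\beta H}d\nu_z^\T\le e^{(z-\beta)|D|-c\beta g}$. Summing as in Step 4, we get $p(\beta)\le e^{-c\beta}+n^{-d}$. If $z_0>\beta$, then $p'\le\eps$ on $[\beta,z_0]$. If $z_1<\beta$, then $p'\ge1-\eps$ on $[z_1,\beta]$. In either case \eqref{e:lower} bounds the length of the interval by $C(e^{-c\beta}+n^{-d})$. Hence $|z_\beta^c-\beta|\le Ce^{-c\beta}$. \qed

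\subsection{Proof of Theorem \ref{t:beyond}}\label{ss:beyond}

Let $\theta_2=0$ and $\theta_1=-(1+\eta)/d$ with $0\le\eta\le1$. Put
\[
H_0=\V-\Sur/d,\qquad\Phi(A)=H_0(A)-|D(A)|.
\]
Then $H=H_0-\eta\Sur/d=(1+\eta)H_0-\eta\V$. By Lemma \ref{l:geo}(a), $\Phi(A)$ is the mass of the non-negative measure $\one_{\Col(A)}dy-\lambda_A$.

\begin{lemma}\label{l:mono}
Let $A$ be a finite union of balls with radii in $[1,R_1]$, and let $s\ge1$ and $0<w\le1/2$.
\begin{itemize}
\item[\rm(a)] Adding a ball of radius in $[1,R_1]$ does not decrease $H_0(A)$.
\item[\rm(b)] $\Phi(A)\ge c_s|D(A)\cap[\partial A]_s|$.
\item[\rm(c)] Let $U$ be the set of $x\in D(A)\cap[\partial A]_s$ such that $w<|x-x'|\le1$ for some $x'\in D(A)$. Then $\Phi(A)\ge c_sw|[U]_1|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $B=B(x,r)$ be the new ball. The divergence theorem for $y\mapsto y-x$ on $B\setminus A$ gives $d|B\setminus A|\ge r(\Sur(A\cup B)-\Sur(A))$, and $r\ge1$.

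(b) Let $y\in\partial A$, $O=B(y,s+1)$ and $a=|D(A)\cap O|$. For $1/2<t<1$, the set $\{\sigma_A>t\}$ contains $D(A)$ and misses $B(y,1/2)$. By the relative isoperimetric inequality, its perimeter in $O$ is at least $c_sa^{(d-1)/d}$. By the coarea formula, for $r\le1/2$ the set $O\cap\{1-r<\sigma_A<1\}$ has volume at least $c_sra^{(d-1)/d}$. Its $\lambda_A$-measure is at most $C_sr^d$. Take for $r$ a small multiple of $a^{1/d}$. Then $\one_{\Col(A)}dy-\lambda_A$ gives mass at least $c_sa$ to $O$. Sum over a maximal $1$-separated subset of $\partial A$.

(c) A maximal $5$-separated subset of $U$ has $j\ge c|[U]_1|$ points. The corresponding sets $B(x,1)\cup B(x',1)$ are disjoint and lie in $\{0\le\sigma_A\le s+2\}$. For each of them, $H_0$ is the volume of the double cone with apexes $x,x'$ whose rim is the intersection of the two spheres. This volume is at least $cw$.

Cover $\{\sigma_A\ge s+4\}$ by finitely many unit balls centred in it, and let $A'$ be their union. It is disjoint from the pairs, and $H_0(A')\ge|D(A')|\ge|\{\sigma_A\ge s+5\}|$. By (a), $H_0(A)\ge H_0(A')+cwj$. Hence $\Phi(A)\ge cwj-|D(A)\cap[\partial A]_{s+5}|$, and (b) concludes.
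\end{proof}

Call a ball of $\omega$ \emph{crowded} if another centre lies at a distance in $(w,1]$ from its centre. We now let $L^*$ be the union of the crowded balls, and we take $q=0$ and $u\le w$. In the definition of $o(1)$, the outer limit becomes $(\beta,\eta)\to(\infty,0)$. The construction of $P^\pm$ in Section \ref{ss:end} uses only \eqref{e:erase} and Propositions \ref{p:apriori} and \ref{p:key}. The contours are defined as before, so it remains to prove the two propositions in this setting.

\medskip
\emph{Proposition \ref{p:apriori}.} We have $\X\ge\Phi(L)-\eta n^d$. The earlier proof gives the estimate of $p$, together with \eqref{e:excess}, \eqref{e:mecke} and $\av{\Phi(L)}=o(1)$.

By Lemma \ref{l:mono}(b),(c), with probability $1-o(1)$ the following holds for any fixed $s$: if $0\in D(L)$, or if $B(0,s)$ meets $L^*$, then $B(0,s+R_1+3)\subset L$. In that event, by \eqref{e:mecke} and up to a further probability $o(1)$, all tiles meeting $B(0,s+2)$ are occupied. Every ball centred in $B(0,s+1)$ is then crowded, and $B(0,s)\subset L^*$. This proves (b) and $\av{|D(L)|}=v(z)+o(1)$. The rest of the proof is unchanged.

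\medskip
\emph{Proposition \ref{p:key}.} Every point of $\partial A_\ell$ lies on a crowded ball. This ball and its partner are both contained in $A_\ell$. By Lemma \ref{l:mono}(c), the bound \eqref{e:peierls} is replaced by
\[
H(A_\ell)-|D_\ell|\ge(cw-\eta)g.
\]

In Step 1, let $\omega^0$ be the balls disjoint from $A_\ell$. There is now a third group $\omega^\times$, formed by the balls that meet $\partial A_\ell$ without being contained in $A_\ell$. They lie in $\Gamma_\ell$ and are not crowded. By Lemma \ref{l:mono}(a),
\[
H(\omega)\ge H(\omega^0\cup\omega^1)-\eta g.
\]
Any two centres of $\omega^\times$ are at distance at most $w$ or more than $1$. So the tiles they occupy have total volume at most $Cw^dg$. Summing over the possible sets of occupied tiles, the integral over $\omega^\times$ is at most $2^{k^dg}e^{Cw^d\beta g}$. Thus \eqref{e:cut} holds with $c$ replaced by $cw-Cw^d-2\eta$, and with an extra factor $e^{C_ug}$. Since $d\ge2$, we can fix $w$ so that $cw-Cw^d>0$.

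Step 2 is unchanged. In Step 3, let $G$ be the union of the tiles contained in $\{\sigma\ge R_1+1\}$, and take $\xi=\omega_G$ and $T=\emptyset$. The energy $H$ is the mass of $\pi_\omega-\eta\lambda_L$, where $\pi_\omega=\one_Ldy-\lambda_L$ is non-negative and has mass $H_0$. On a block $b$, these measures depend only on the balls centred in $b^+=[b]_{R_1+2}$. Compare the measure of $\omega_G$ with that of $\omega$ restricted to $G$. They agree outside $\Gamma_\ell$. On a block $b\subset\Gamma_\ell$, the first exceeds the second by at most
\[
\pi_{\omega_G}(b)+\eta\le H_0(\omega_{G\cap b^+})+\eta\le H_0(\omega_{b^+})+\eta.
\]
Take $cn^d$ translates of $b^+$ at mutual distances greater than $2R_1$. Lemma \ref{l:mono}(a) shows that
\[
\E H_0(\omega_{b^+})\le C\av{H_0}=C\av{|D(L)|+\Phi(L)}\le C\eps+o(1).
\]
Hence $\E H(\omega_G)\le|G|\av H+(C\eps+o(1))g$. Finally $|D\setminus G|\le g$ and $p_0=o(\beta)$, so \eqref{e:Y} holds.

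Step 4 applies once we choose $u$, then $\eps$, and then $\eta$ small and $\beta$ large. This proves Theorem \ref{t:beyond}. \qed

\section{Annex A: Proof of Lemma \ref{l:repair}}

For a union of tiles $G$, let $\Ent(G)$ be the mean under $\mu_z$ of the logarithm of the density of $\omega_G$ with respect to $\nu_z^G$. Shearer's inequality takes the form
\begin{equation}\label{e:shearer}
\Ent(G)\le\frac{|G|}{n^d}\Ent(\T)=-|G|\big(p(z)+\beta\av H\big).
\end{equation}
To see this, order the tiles. By the chain rule, $\Ent(G)$ is a sum of conditional relative entropies, one for each tile of $G$, given the earlier tiles of $G$. By convexity, each term increases if we condition on all the earlier tiles of $\T$. Averaging over the lattice translates of $G$, which all have the same entropy, gives \eqref{e:shearer}.

Write $\nu=\nu_z^G$. For a fixed set $J$ of tiles of $T$, put
\[
F_J(\xi)=\E_\zeta F(\xi\cup\zeta)\prod_{\tau\in J}\frac{z|\tau|}{N_\tau(\xi)+1}.
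\]
By the Mecke formula, $\int F_J\,d\nu$ is the integral of $F$ over the configurations occupying every tile of $J$. So it is at most $\int F\,d\nu$. Next put
\[
\overline F(\omega)=\sum_J\ \sum_{\omega_{G\setminus T}\subset\xi\subset\omega}F_J(\xi)\,e^{-\lambda N(\omega\setminus\xi)}.
\]
Integrating over $\xi$ and $\omega\setminus\xi$ separately gives
\[
\int\overline F\,d\nu\le2^{k^d|T|}\,e^{ze^{-\lambda}|T|}\int F\,d\nu.
\]
On the other hand, Jensen's inequality gives $\ln\int\overline F\,d\nu\ge\E\ln\overline F(\omega_G)-\Ent(G)$. In $\overline F(\omega_G)$, keep only the term of the chosen pair $(J,\xi)$, and apply Jensen's inequality to $\E_\zeta$. We have $\E N(\omega_G\setminus\xi)\le\rho(z)|T|$. Since $\rho(z)\le2z$ and $z|\tau|\ge1$, we also have
\[
\E\sum_{\tau\in J}\ln\frac{N_\tau(\xi)+1}{z|\tau|}\le\sum_{\tau\subset T}\frac{\E N_\tau(\omega)+1}{z|\tau|}\le3k^d|T|.
\]
With \eqref{e:shearer} this proves the lemma. If $\xi=\omega_G$, omit the sum over $\xi$. \qed

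\section{Annex B: Proof of Proposition \ref{p:sharp}}

Suppose that $H\le-c$ on a set $\mathcal A$ of configurations centred in a bounded set $\Delta'$, with $\nu_1^{\Delta'}(\mathcal A)>0$. Put $\Delta=[\Delta']_{2R_1}$. For $z\ge1$, the DLR equation in $\Delta'$ gives
\[
P(N_\Delta=0)\le\Big(\int e^{-\beta H}d\nu_z^{\Delta'}\Big)^{-1}\le\frac{e^{-c\beta}}{\nu_1^{\Delta'}(\mathcal A)}.
\]
Since $R_0$ is in the support of $Q$, it is enough to find a configuration of balls of radius $R_0$ near which $H$ stays below a negative constant. If $h<0$, one ball suffices.

For the other cases, scale to $R_0=1$. Let $s=1/j$ with $j$ large, and let $0<r<s$. Take the two sheets of unit balls centred at
\[
\big(x,\pm\sqrt{1-r^2}\big),\qquad x\in s\Z^{d-1}\cap[0,1]^{d-1}.
\]
The regular part of the energy is bounded uniformly in $j$.

Let $\theta_2<0$ and $r=s/4$. The two spheres above and below $x$ meet along a $(d-2)$-sphere of radius $r$, at an angle close to $\pi$ and away from all other balls. So $\mathcal E\ge cs^{-(d-1)}s^{d-2}=cj$, and this persists under small perturbations. For large $j$ the energy is negative.

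Now let $d=3$. Each sheet is star-shaped, and their intersection retracts onto the union of the planar discs $B(x,r)$. Hence $\chi=2-(j+1)^2$ for $r$ near $s/4$, and $\chi=1+j^2$ for $r$ near $3s/5$.

The edges have total length $O(j)$. Indeed, the edges between the two sheets lie on the circles $\partial B(x,r)$. The others lie in $O(j)$ vertical bisecting planes, each of which cuts a sheet along a bounded union of discs of radius at least $1/2$, whose perimeter is bounded. So $\V$, $\Sur$ and $\W$ are $O(j)$, and a non-zero multiple of $\chi$ makes the energy negative for one of the two choices of $r$.

After an arbitrarily small contraction of the set of centres, no intersection of balls is a single point. By inclusion-exclusion, all the intrinsic volumes are then continuous at this configuration. \qed

\end{document}
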